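\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{clm}[thm]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}

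\title{The Koszul Threshold for Generic Linear Spaces in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 16S37, 14N20}
\keywords{generic linear spaces, Koszul algebras, linear resolutions, Hilbert series}

\begin{document}

\begin{abstract}
Let $R$ be the coordinate ring of $m$ generic linear spaces of dimension $k$ in $\PP^n$. For every $k$ and all sufficiently large $n$, we prove that $R$ is Koszul if and only if
\[ m\le \frac{(3n+k+6)^2+k(k+3)}{18(k+1)(k+2)}. \]
For $k=0$ this is the bound of Conca, Trung, and Valla. For $k=1$ it closes, for large $n$, the gap between the linear and quadratic bounds of Rice. For spaces of mixed, bounded dimensions we show that the Hilbert series obstruction is sharp for large $n$ up to the removal of one member. We also give explicit sufficient conditions that apply to small $n$.
\end{abstract}

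\maketitle

\section{Introduction}

A quotient $R$ of $S=\C[x_0,\ldots,x_n]$ by a homogeneous ideal is called \emph{Koszul} when $\C$ has a linear free resolution over $R$ \cite{Pr}. This is a condition on infinitely many syzygies, and it can be hard to decide even for a union of linear spaces. Kempf \cite{K} established it for at most $2n$ points in general linear position. For generic points the answer is complete.

\begin{thm}[Conca, Trung, Valla, {\cite[Theorem 4.1]{CTV}}]
The coordinate ring of $m$ generic points of $\PP^n$ is Koszul exactly when $m\le (n+2)^2/4$.
\end{thm}

Rice took up the problem for lines. Here the ring is no longer Cohen--Macaulay, so Artinian reduction is not available.

\begin{thm}[Rice, \cite{R}]\label{thm:rice}
The coordinate ring of $m$ generic lines of $\PP^n$ is Koszul if $m$ is even and $m\le n-1$, or if $m$ is odd and $m\le n-2$. It is not Koszul if
\[ m>\tfrac1{72}\Bigl(3(n^2+10n+13)+\sqrt{3(n-1)^3(3n+5)}\Bigr). \]
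\end{thm}

The first bound is about $n$ and the second about $n^2/12$. Our main result gives the exact threshold for linear spaces of every dimension, once $n$ is large.

\begin{customthm}{\ref{thm:main}}
For every $k\ge0$ there is an integer $n_0(k)$ with the following property. If $n\ge n_0(k)$, then the coordinate ring of a generic collection of $m$ linear spaces of dimension $k$ in $\PP^n$ is Koszul if and only if
\begin{equation}\label{eq:main}
m\le \frac{(3n+k+6)^2+k(k+3)}{18(k+1)(k+2)}.
\end{equation}
\end{customthm}

We also allow the dimensions to vary. For a collection $\cM$ of spaces of dimensions $k_1,\ldots,k_m$, put
\[ \theta(\cM)=\min_{s\ge0}\Bigl(s+\sum_{i=1}^m\varphi_{k_i+1}(s)\Bigr),
\qquad \varphi_r(s)=\sum_{j=1}^r\Bigl(1-\frac{s^j}{(s+1)^j}\Bigr). \]

Section \ref{section:background} collects the facts about Koszul algebras that we need, and Section \ref{section:properties} introduces a flat family of rings and a class of modules over them. In Section \ref{section:filtration} we first prove two explicit bounds. Part (a) already covers the range in which Theorem \ref{thm:rice} gives the Koszul property.

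\begin{customthm}{\ref{thm:explicit}}
Let $\cM$ be a generic collection of spaces of dimensions $k_1,\ldots,k_m$ in $\PP^n$, and let $k=\max k_i$. Its coordinate ring is Koszul in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $m\le\frac14\bigl(\lfloor\frac{n+1}{k+1}\rfloor+1\bigr)^2$;
\item $n>4k$ and $\sum_i\binom{k_i+2}{2}\le\frac14(n-2k)^2$.
\end{enumerate}
\end{customthm}

The rest of that section proves that \eqref{eq:main} is sufficient, together with the following result.

\begin{customthm}{\ref{thm:mixed}}
Fix $k\ge0$ and $\varepsilon>0$. For all sufficiently large $n$, a generic collection $\cM$ of spaces of dimension at most $k$ in $\PP^n$ has a Koszul coordinate ring whenever $\theta(\cM)\le n+1-\varepsilon/n$.
\end{customthm}

The method is to degenerate a collection of order $n^2$ spaces to a trivial extension $R'\ltimes M^p(-1)$, where $R'$ belongs to only $O(n)$ spaces and $M$ has a bounded number of generators. The first Betti numbers of $M$ are bounded independently of $n$, and a dimension count controls that part of the resolution. As soon as the Betti numbers begin to grow quickly, a filtration controls all the remaining steps.

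In Section \ref{section:negative} we extend the obstruction of \cite{CTV,R} and finish the proof of Theorem \ref{thm:main}.

\begin{customthm}{\ref{thm:negative}}
Let $\cM$ be a generic collection of spaces of dimension at most $k$ in $\PP^n$, where $n\ge(k+1)(k+2)$. If $\theta(\cM)>n+1$, then its coordinate ring is not Koszul.
\end{customthm}

Section \ref{section:examples} contains examples and a table of thresholds. One of the examples shows that Theorem \ref{thm:main} needs some lower bound on $n$ for every $k\ge1$. We do not determine the best $n_0(k)$.

\section{Background}\label{section:background}

Algebras are commutative and $\mathbb N$-graded with $R_0=\C$, but we do not assume that they are generated in degree one. Modules are $\mathbb N$-graded, and all graded components are finite dimensional. We write $\fm_R$ for the maximal homogeneous ideal and $H_M(t)$ for the Hilbert series of $M$. Hilbert series are evaluated as rational functions.

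A module $M$ is \emph{linear} if $\Tor^R_p(M,\C)_q=0$ for $p\ne q$, and \emph{trivial} if $M=M_0$. The algebra $R$ is Koszul if $\C$ is linear. In that case $R$ is generated in degree one with quadratic relations, and
\begin{equation}\label{eq:poincare}
\sum_{p\ge0}\dim\Tor_p^R(\C,\C)\,t^p=\frac1{H_R(-t)};
\end{equation}
see \cite{CDR}. Extensions of linear modules are linear. If $M$ is generated in degree zero, we put
\[ \Omega M=\ker(M_0\otimes R\to M)(1). \]
Then $\Tor_{p+1}(M,\C)_{q+1}=\Tor_p(\Omega M,\C)_q$, so $M$ is linear if and only if $\Omega M$ is. Induction on $p$ gives the following form of the Koszul filtration argument of \cite{CTV}, which was extended to modules by Caviglia \cite{Ca}.

\begin{lem}\label{lem:filtration}
Let $\cF$ be a class of $R$-modules generated in degree zero. Suppose that for each $M\in\cF$ the module $\Omega M$ has a finite filtration with quotients in $\cF$. Then every member of $\cF$ is linear.
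\end{lem}

We use four standard facts. Here $\reg_R M=\sup\{q-p:\Tor_p^R(M,\C)_q\ne0\}$.

\begin{prop}\label{prop:standard}
Let $R$ be Koszul.
\begin{enumerate}[label=(\alph*)]
\item The module $\fm_R^2(2)$ is linear \cite[Lemma 3.4]{CDR}.
\item A quotient $R'$ of $R$ with $\reg_RR'\le1$ is Koszul \cite[Theorem 3.2]{CDR}.
\item If $M$ is linear, then the trivial extension $R\ltimes M(-1)$ is Koszul \cite[Proposition 1.5]{AIS}.
\item A graded algebra retract $R'$ of $R$ is Koszul, since $\Tor^{R'}(\C,\C)$ is a summand of $\Tor^R(\C,\C)$.
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk:semicont}
Consider a family of algebras and modules over an irreducible variety, whose graded components form vector bundles. In each degree the normalized bar complex is a finite complex of vector bundles, so $\dim\Tor_p(M,\C)_q$ is upper semicontinuous. Hence if one member is Koszul, or linear, then so is the \emph{very general} member, that is, every member outside a countable union of proper closed subsets. If the family is defined over $\mathbb Q$, then so are these subsets.
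\end{rmk}

\begin{dfn}
A collection of linear spaces in $\PP^n$ is \emph{generic} if its members are the projectivized row spaces of matrices whose entries, taken together, are algebraically independent over $\mathbb Q$.
\end{dfn}

\section{Properties of Coordinate Rings of Linear Spaces}\label{section:properties}

It is convenient to use vector space dimensions. A collection of spaces of dimensions $k_i$, $i\in I$, in $\PP^n$ has \emph{type} $(N;(r_i)_{i\in I})$, where $N=n+1$ and $r_i=k_i+1$.

Given a type, fix vector spaces $V$ and $U_i$ of dimensions $N$ and $r_i$. Put $A_i=\Sym U_i$, with maximal ideal $\fm_i$. For arbitrary linear maps $\rho_i\colon V\to U_i$ define
\[ R(\rho)=\C\oplus V\oplus\bigoplus_{i\in I}(A_i)_{\ge2}. \]
Elements of positive degree are multiplied componentwise, with $v\in V$ acting as $\rho_i(v)$ in $A_i$. The Hilbert series of this algebra does not depend on $\rho$:
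\[ H_{R(\rho)}(t)=1+Nt+\sum_{i\in I}\bigl((1-t)^{-r_i}-1-r_it\bigr). \]
Write $\Phi_I=\sum_{i\in I}\varphi_{r_i}$. Since $\varphi_r(s)=r-s+s^{r+1}/(s+1)^r$, we have
\begin{equation}\label{eq:hilbert}
s\,H_{R(\rho)}(-1/s)=s+\Phi_I(s)-N .
\end{equation}
We call a type \emph{Koszul} if $R(\rho)$ is Koszul for at least one $\rho$. Part (b) of the next lemma is the analogue of a result of Polishchuk for points \cite[Corollary 0.4]{Po}.

\begin{lem}\label{lem:type}
Suppose that $(N;(r_i)_{i\in I})$ is Koszul.
\begin{enumerate}[label=(\alph*)]
\item A generic collection of this type has a Koszul coordinate ring.
\item For every $I'\subseteq I$, the type $(N;(r_i)_{i\in I'})$ is Koszul.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V=S_1$ and let $\rho_i$ be restriction to the $i$th member. By Remark \ref{rmk:semicont}, $R(\rho)$ is Koszul, and hence generated in degree one. The coordinate ring is therefore obtained from $R(\rho)$ by replacing $V$ with $V/\bigcap_i\ker\rho_i$. A complement of $\bigcap_i\ker\rho_i$ in $V$ exhibits this ring as a retract of $R(\rho)$.

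(b) Let $R=R(\rho)$ be Koszul. The ideal $\bigoplus_{i\notin I'}(A_i)_{\ge2}$ is a direct summand of $\fm_R^2$. Apply Proposition \ref{prop:standard}(a) and (b).
\end{proof}

\begin{dfn}
Let $F$ be a vector space. For each $i$ let $P_i$ be a linear $A_i$-module, possibly zero, with a surjection $F\to(P_i)_0$. The \emph{glued module} is the $R(\rho)$-module
\[ M=F\oplus\bigoplus_{i\in I}(P_i)_{\ge1}. \]
Its $i$th \emph{branch} is the $A_i$-module $M^{(i)}=F\oplus(P_i)_{\ge1}$.
\end{dfn}

A branch is the direct sum of $P_i$ and a trivial module, so it is linear over $A_i$. The map $F\otimes R(\rho)\to M$ is surjective in all degrees except possibly degree one, where it is
\[ \mu_M\colon F\otimes V\longrightarrow\bigoplus_i(P_i)_1. \]
If $\mu_M$ is surjective, then $M$ is generated in degree zero and
\begin{equation}\label{eq:syz}
\Omega M=\ker\mu_M\oplus\bigoplus_i(\Omega M^{(i)})_{\ge1}.
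\end{equation}
Here $\Omega M^{(i)}$ is formed over $A_i$, and $R(\rho)$ acts on $\ker\mu_M$ through the maps $1\otimes\rho_i\colon\ker\mu_M\to(\Omega M^{(i)})_0\subseteq F\otimes U_i$.

Finally, we record the expansion from which \eqref{eq:main} arises. Put
\[ h=\binom{r+1}2,\qquad b=\frac{r+2}3,\qquad c=\frac{(r+2)(r-1)}{36},\qquad \nu=\frac{N+b}2 . \]
For $r=k+1$, inequality \eqref{eq:main} says that $mh\le\nu^2+c$.

\begin{lem}\label{lem:expansion}
Let $\psi=h/\varphi_r$, $u=s+b$, and $c'=2c(2r+1)/15$. As $s\to\infty$,
\[ \psi(s)=u+\frac cu+\frac{c'}{u^2}+O(u^{-3}). \]
\end{lem}

\begin{proof}
The binomial series gives
\[ \varphi_r(s)=\frac hs\Bigl(1-\frac bs+\frac{(r+2)(r+3)}{12s^2}-\frac{(r+2)(r+3)(r+4)}{60s^3}+O(s^{-4})\Bigr). \]
Inverting, we obtain $\psi(s)=s+b+c/s-c(r+8)/(15s^2)+O(s^{-3})$. Now substitute $s=u-b$.
\end{proof}

\section{Koszul Filtrations and Linear Modules for a Collection of Linear Spaces}\label{section:filtration}

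We start with a filtration. It is modelled on Rice's division of the lines into two groups \cite{R} and on the point configurations in the final remarks of \cite{Po}.

\begin{lem}\label{lem:parts}
Suppose that $I$ is partitioned into sets $I^\alpha$, and that $V$ contains a direct sum of subspaces $T^\alpha$, such that for every $\alpha$:
\begin{enumerate}[label=(\roman*)]
\item the map $V\to\bigoplus_{i\in I^\alpha}U_i$ is surjective;
\item $\rho_i(T^\alpha)=U_i$ for $i\in I^\alpha$, and $\rho_i(T^\alpha)=0$ for $i\notin I^\alpha$.
\end{enumerate}
Then every glued module whose branches are trivial outside a single $I^\alpha$ is linear. In particular, $R(\rho)$ is Koszul.
\end{lem}

\begin{proof}
Let $\cF$ be the class of these modules. Let $M\in\cF$ have trivial branches outside $I^\alpha$, and put $F=M_0$. By (i), $\mu_M$ is surjective. By (ii) and \eqref{eq:syz}, $\Omega M$ contains the direct sum over $\beta\ne\alpha$ of the modules
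\[ (F\otimes T^\beta)\oplus\bigoplus_{i\in I^\beta}\bigl(F\otimes\fm_i(1)\bigr)_{\ge1}\in\cF. \]
The quotient has the form $F'\oplus\bigoplus_{i\in I^\alpha}(\Omega M^{(i)})_{\ge1}$. By (i), $F'$ maps onto $(\Omega M^{(i)})_0$ for each $i\in I^\alpha$, so the quotient is also in $\cF$. Lemma \ref{lem:filtration} applies.
\end{proof}

\begin{thm}\label{thm:explicit}
Let $\cM$ be a generic collection of spaces of dimensions $k_1,\ldots,k_m$ in $\PP^n$, and let $k=\max k_i$. Its coordinate ring is Koszul in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $m\le\frac14\bigl(\lfloor\frac{n+1}{k+1}\rfloor+1\bigr)^2$;
\item $n>4k$ and $\sum_i\binom{k_i+2}{2}\le\frac14(n-2k)^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $r=k+1$. By Lemma \ref{lem:type}, it suffices to find one $\rho$ for which $R(\rho)$ is Koszul.

(a) Choose positive integers $p,q$ with $p+q-1=\lfloor N/r\rfloor$ and $m\le pq$, and place the indices in distinct cells of a $p\times q$ array. Choose independent $r$-dimensional subspaces of $V$, one for each row and one for each column except the first. Let each subspace map onto $U_i$ if $i$ lies in its row or column, and to zero otherwise. The partition into rows satisfies the hypotheses of Lemma \ref{lem:parts}.

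(b) Denote a basis of each $U_i$ by $u_{r-r_i+1},\ldots,u_r$, and set $u_l=0$ in $U_i$ for $l\le r-r_i$. For $1\le j\le r$, let $\lambda_j$ be the number of pairs $(i,l)$ with $r-r_i<l\le j$. Put $x=\lceil(n-2k)/2\rceil\ge r$ and $w=\lfloor(n-2k)/2\rfloor$. Then
\[ \sum_j\lambda_j=\sum_i\binom{r_i+1}2\le xw. \]
The positive integers $a_j=\lceil\lambda_j/x\rceil$ therefore satisfy $\sum_j(a_j+1)\le w+2r-1=N-x$.

Let $D_a$ be the space of polynomials in one variable of degree less than $a$, and write
\[ V=V'\oplus D_{a_1+1}\oplus\cdots\oplus D_{a_r+1},\qquad\dim V'\ge x. \]
Choose distinct $t_i\in\C$. On the summand $D_{a_l+1}$, let $\rho_i(g)=g(t_i)u_l$. Let $M(j,a)$ be glued from $D_a$ and the modules $A_i/(u_{j+1},\ldots,u_r)$ by evaluation at $t_i$. Let $\cF$ consist of $M(0,1)=\C$ and the modules $M(j,a)$ with $1\le j\le r$ and $a\ge a_j$.

We first choose $\rho$ on $V'$ so that $\mu_M$ is surjective for all $M\in\cF$. Fix $j$. List the $\lambda_j$ pairs $(i,l)$ so that pairs with the same $i$ are consecutive, and assign them cyclically to $x$ basis vectors of $V'$. Each basis vector $v$ receives at most $a_j$ pairs, with distinct values of $i$. Put $\rho_i(v)=u_l$ if $v$ receives $(i,l)$, and $\rho_i(v)=0$ for the other $i$. By Lagrange interpolation, $\mu_{M(j,a_j)}$ is surjective. This is an open condition, so a general choice of $\rho$ on $V'$ works for all $j$, and then also for all $a\ge a_j$.

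Now let $M=M(j,a)\in\cF$. View $D_a\otimes D_{a_l+1}\subseteq D_a\otimes V$ as a space of polynomials in two variables $\xi,\eta$. Define $G_l\subseteq D_a\otimes D_{a_l+1}$ and $E_{i,l}\subseteq D_a$ by
\[
\begin{array}{lll}
G_l=D_a\otimes D_{a_l+1}, & E_{i,l}=D_a & \text{if } l>j,\\[2pt]
G_l=(\xi-\eta)(D_{a-1}\otimes D_{a_l}), & E_{i,l}=(\xi-t_i)D_{a-1} & \text{if } l\le j.
\end{array}
\]
The module $\Omega M^{(i)}$ is generated by the spaces $E_{i,l}\otimes u_l$, and $1\otimes\rho_i$ maps $G_l$ onto $E_{i,l}\otimes u_l$. In particular $G_l\subseteq\ker\mu_M$. Let $\Omega_i^l$ be the submodule of $\Omega M^{(i)}$ generated by the spaces with index at least $l$. Since $E_{i,l}$ increases with $l$, we have
\[ \Omega_i^l/\Omega_i^{l+1}\cong E_{i,l}\otimes A_i/(u_{l+1},\ldots,u_r) \]
if $u_l\ne0$ in $U_i$, and this quotient is zero otherwise. Hence the submodules
\[ (G_l\oplus\cdots\oplus G_r)\oplus\bigoplus_i(\Omega_i^l)_{\ge1} \]
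of $\Omega M$ have successive quotients $M(l,a_l+1)^a$ for $l>j$ and $M(l,a_l)^{a-1}$ for $l\le j$. The quotient of $\Omega M$ by the largest of them is trivial. By Lemma \ref{lem:filtration}, $R(\rho)$ is Koszul.
\end{proof}

The next proposition is the main step towards the exact bound. It concerns a ring built from only $O(N)$ spaces, and it produces a linear module from the positivity of one value of its Hilbert series. That value may be as small as any fixed power of $1/N$.

\begin{prop}\label{prop:key}
Fix positive integers $r$ and $K$, put $h=\binom{r+1}2$, and let $N$ be sufficiently large in terms of $r$ and $K$. Consider a type $(N;(r_i)_{i\in I})$ with all $r_i\le r$, a subset $I_0\subseteq I$, an integer $x$, and a real number $s$, such that
\begin{equation}\label{eq:sizes}
6hN\le|I|\le KN,\qquad |I_0|\ge N/K,\qquad 3h\le x\le K,\qquad s\ge N/K.
\end{equation}
Suppose that
\[ s+\Phi_I(s)\le N\qquad\text{and}\qquad x-\Phi_{I_0}(s)\ge N^{-K}. \]
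Then there are maps $\rho_i$, $i\in I$, and surjections $\delta_i\colon\C^x\to U_i$, $i\in I_0$, such that $R(\rho)$ is Koszul and the module
\[ M=\C^x\oplus\bigoplus_{i\in I_0}\bigl(\fm_i(1)\bigr)_{\ge1} \]
glued along the $\delta_i$ is linear.
\end{prop}

\begin{proof}
Implied constants depend only on $r$ and $K$. Put $q=4rK$ and $Q=3hq$.

We build the beginning of a resolution of $M$ before choosing $\rho$. It consists of vector spaces $F_j$ of dimension $f_j$, linear $A_i$-modules $P_{i,j}\subseteq F_{j-1}\otimes A_i(1)$, and maps
\[ d_{i,j}\colon F_j\to F_{j-1}\otimes U_i\qquad\text{with image }(P_{i,j})_0. \]
Start with $F_{-1}=\C$ and $F_0=\C^x$. Let $P_{i,0}=\fm_i(1)$ for $i\in I_0$ and $P_{i,0}=0$ otherwise, and choose maps $d_{i,0}$ with the required images.

Given the data at stage $j$, let $M_j$ be the module glued along the $d_{i,j}$. Its branches and its Hilbert series do not depend on $\rho$. Set
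\[ P_{i,j+1}=\Omega M_j^{(i)},\qquad z_{i,j}=\dim(P_{i,j})_1,\qquad e_j=Nf_j-\sum_iz_{i,j}. \]
Thus $e_j$ is the expected dimension of $\ker\mu_{M_j}$. Put $f_{j+1}=\min(e_j,Qf_j)$ and choose surjections $d_{i,j+1}\colon F_{j+1}\to(P_{i,j+1})_0$. If $e_j\ge Qf_j$, stop and set $J=j+1$. Otherwise continue.

\begin{clm}
The construction can be carried out, it stops with $J\le K+1$, and $3hf_{j-1}\le f_j\le KQ^j$ for $0\le j\le J$.
\end{clm}

\begin{proof}
Put $\pi_j=H_{M_j}(-1/s)$, so that $\pi_0=x-\Phi_{I_0}(s)\ge N^{-K}$. Suppose that we have reached stage $j\le K$ without stopping, that the bounds hold for $f_0,\ldots,f_j$, and that $\pi_j\ge s^jN^{-K}$. Comparing coefficients gives
\begin{equation}\label{eq:recursion}
\frac{f_jH_{R(\rho)}(t)-H_{M_j}(t)}{t}=e_j+\sum_{i\in I}H_{(P_{i,j+1})_{\ge1}}(t).
\end{equation}
By \eqref{eq:hilbert}, $H_{R(\rho)}(-1/s)\le0$. So the left side is at least $s\pi_j$ at $t=-1/s$.

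The kernel of $d_{i,j}$ on $F_j$ has dimension at least $f_j-rf_{j-1}\ge2f_j/3$. Its tensor product with $\Sym^2U_i$ lies in $(P_{i,j+1})_1$, so $z_{i,j+1}\ge2f_j/3$. The Hilbert series of $P_{i,j+1}$ is determined by $r_i$, by $f_0,\ldots,f_j$, and by whether $i\in I_0$. It therefore lies in a finite set of rational functions that does not depend on $N$. For large $N$ this gives
\[ H_{(P_{i,j+1})_{\ge1}}(-1/s)=-\frac{z_{i,j+1}}s+O(s^{-2})\le-\frac{f_j}{2s}. \]
Since $s\le N$, it follows from \eqref{eq:recursion} that
\begin{equation}\label{eq:growth}
e_j\ge s\pi_j+\frac{|I|f_j}{2s}\ge s^{j+1}N^{-K}+3hf_j.
\end{equation}
Hence $3hf_j\le f_{j+1}\le Qf_j$. As $\dim(P_{i,j+1})_0\le rf_j$, the surjections $d_{i,j+1}$ exist.

If we do not stop, then $f_{j+1}=e_j$. The right side of \eqref{eq:recursion} is then $H_{M_{j+1}}(t)$, so $\pi_{j+1}\ge s\pi_j$ and the induction continues. If we reach $j=K$, then \eqref{eq:growth} gives $e_K\ge N/K^{K+1}\ge Qf_K$ for large $N$, and we stop.
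\end{proof}

We now keep the spaces $F_j$ fixed and vary the maps. Let $W_i$ be the set of all sequences $(d_{i,0},\ldots,d_{i,J})$ allowed by the construction. Each map is an arbitrary surjection onto a space determined by the preceding map. So $W_i$ is a single orbit of $\Gamma=\prod_{l=0}^J\GL(F_l)$. Write
\[ V=V_1\oplus\cdots\oplus V_J\oplus V',\qquad V_l=F_{l-1}^*\otimes F_l, \]
so that $\dim V'=N-O(1)$. Let $\rho_i$ be given by $d_{i,l}$ on $V_l$ and be arbitrary on $V'$. The ring $R(\rho)$ and its modules $M_j$ are then parametrized by the irreducible variety
\[ \cW=\prod_{i\in I}\cW_i,\qquad\cW_i=W_i\times\Hom(V',U_i), \]
and their graded components form vector bundles. Write $\mu_j=\mu_{M_j}$. For $j<J$, the tautological inclusion $\iota\colon F_{j+1}\to F_j\otimes V_{j+1}$ satisfies
\begin{equation}\label{eq:taut}
(1\otimes\rho_i)\circ\iota=d_{i,j+1},
\end{equation}
so $\iota(F_{j+1})\subseteq\ker\mu_j$.

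Fix $j<J$. For $\kappa\in F_j\otimes V$, let $Z_i(\kappa)\subseteq\cW_i$ be the locus where the $i$th component of $\mu_j(\kappa)$ vanishes. This component is $d_{i,j}\bigl((1\otimes\rho_i)\kappa\bigr)\in F_{j-1}\otimes\Sym^2U_i$. Let $a(\kappa)$ be the rank of the component $\kappa'$ of $\kappa$ in $F_j\otimes V'$.

\begin{clm}\label{clm:codim}
The codimension of $Z_i(\kappa)$ is at least $\min(a(\kappa),z_{i,j})$.
\end{clm}

\begin{proof}
We may assume $z_{i,j}>0$. Over each point of $W_i$, the fibre of $Z_i(\kappa)$ is either empty or a translate of the fibre of $Z_i(\kappa')$. So we may also assume that $\kappa=\kappa'=\sum_{l=1}^a\kappa_l\otimes v_l$, where the $\kappa_l$ are independent and the $v_l$ are independent.

Fix a point of $W_i$, with $j$th map $d\ne0$, and pull back along the orbit map $\Gamma\to W_i$. The equation of $Z_i(\kappa)$ becomes
\begin{equation}\label{eq:bilinear}
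\sum_{l=1}^a d(w_l)\,u_l=0,
\end{equation}
where $w_l=g^{-1}\kappa_l$ with $g\in\GL(F_j)$, and $u_l=\rho_i(v_l)$. The orbit map and the map to $(w,u)\in F_j^a\times U_i^a$ are smooth. It therefore suffices to bound the codimension of \eqref{eq:bilinear} in $F_j^a\times U_i^a$.

Stratify by the dimension $e$ of the span $U'$ of the $u_l$. For fixed $u$, equation \eqref{eq:bilinear} imposes $\dim\bigl(d(F_j)\cdot U'\bigr)$ linear conditions on $w$. If $e=r_i$, this number is $z_{i,j}$. If $e<r_i$, it is at least $e$, because $F_{j-1}\otimes A_i$ is torsion free. In that case the stratum itself has codimension $(a-e)(r_i-e)\ge a-e$, and the total is at least $a$.
\end{proof}

\begin{clm}\label{clm:identities}
If $i\in I_0$, $a(\kappa)=0$, and $Z_i(\kappa)=\cW_i$, then $\kappa\in\iota(F_{j+1})$.
\end{clm}

\begin{proof}
The complex $F_J\otimes A_i\to\cdots\to F_0\otimes A_i\to A_i$ is the beginning of a free resolution of $\C$. Evaluating at a nonzero point of $U_i^*$ gives an exact sequence
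\[ F_J\xrightarrow{\partial_J}\cdots\xrightarrow{\partial_1}F_0\xrightarrow{\partial_0}\C\to0. \]
Here $\rk\partial_0=1$, and $\rk\partial_l\ge f_{l-1}-f_{l-2}\ge2$ for $l\ge1$. As the point of $W_i$ varies, each $\partial_l$ runs through all maps of its rank.

Regard the component of $\kappa$ in $F_j\otimes V_l$ as a linear map $\kappa_l\colon\Hom(F_l,F_{l-1})\to F_j$. The hypothesis gives $\partial_j\sum_l\kappa_l(\partial_l)=0$. The maps $\partial_l$ can be rescaled independently, so $\partial_j\kappa_l(\partial_l)=0$ for each $l=1,\ldots,J$. There are three cases.

If $l\notin\{j,j+1\}$, then $\GL(F_j)$ fixes $\partial_l$. So $\kappa_l(\partial_l)$ lies in every translate of the proper subspace $\ker\partial_j$ under $\GL(F_j)$, and is zero. The maps of a given positive rank span $\Hom(F_l,F_{l-1})$, so $\kappa_l=0$.

If $l=j$, then $j\ge1$, and by continuity $\partial\kappa_j(\partial)=0$ for all $\partial$ of rank at most two. For maps $\partial',\partial''$ of rank one we obtain $\partial'\kappa_j(\partial'')+\partial''\kappa_j(\partial')=0$. If their images differ, both terms vanish. The kernel of $\partial''$ can be any hyperplane, so $\kappa_j(\partial')=0$. Hence $\kappa_j=0$.

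If $l=j+1$, then $\kappa_l(\partial_l)$ lies in the image of $\partial_l$. Thus $\kappa_l(\Hom(F_l,B))\subseteq B$ for every subspace $B\subset F_j$ of dimension $\rk\partial_l$, and $0<\rk\partial_l<f_j$. Intersecting over all $B$ that contain a given $w$, we find $\kappa_l(\lambda\otimes w)\in\C w$ for all $\lambda\in F_l^*$ and $w\in F_j$. So $w\mapsto\kappa_l(\lambda\otimes w)$ is a scalar, which depends linearly on $\lambda$. This says that $\kappa_l\in\iota(F_{j+1})$.
\end{proof}

\begin{clm}\label{clm:onto}
For $0\le j<J$, the map $\mu_j$ is surjective at a general point of $\cW$.
\end{clm}

\begin{proof}
It suffices to show that the incidence variety
\[ \{(\kappa,\omega)\in(F_j\otimes V)\times\cW:\ \mu_j(\kappa)=0\text{ at }\omega\} \]
has dimension at most $\dim\cW+e_j$, since then the general kernel has dimension at most $e_j$. The fibre over $\kappa$ is $\prod_iZ_i(\kappa)$. Write $f=f_j$ and $z_i=z_{i,j}$. We have $z_i\le hf_{j-1}<f$ for all $i$, and $z_i>0$ for $i\in I_0$. We stratify by $a=a(\kappa)$ and bound the dimension of each stratum minus $\dim\cW$.

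For $a=f$, Claim \ref{clm:codim} gives the bound $Nf-\sum_iz_i=e_j$.

For $0<a<f$, the tensors $\kappa$ form a set of dimension at most $aN+O(1)$. We have $\min(a,z_i)\ge az_i/f$ for all $i$, and $\min(a,z_i)\ge(az_i+1)/f$ for $i\in I_0$. So Claim \ref{clm:codim} gives the bound
\[ aN+O(1)-\frac af\sum_iz_i-\frac{|I_0|}f=\frac af\,e_j+O(1)-\frac{|I_0|}f. \]
This is at most $e_j$ for large $N$, because $f=O(1)$ and $|I_0|\ge N/K$.

For $a=0$ and $\kappa\notin\iota(F_{j+1})$, Claim \ref{clm:identities} gives the bound $O(1)-|I_0|<0$. Finally, $\iota(F_{j+1})$ contributes $f_{j+1}\le e_j$.
\end{proof}

\begin{clm}\label{clm:last}
At a very general point of $\cW$, the ring $R(\rho)$ is Koszul and $M_J$ is linear.
\end{clm}

\begin{proof}
By Remark \ref{rmk:semicont}, one such point is enough. Partition $I$ into $q$ sets $I^\alpha$ of size at most $N/(4r)+1$. For large $N$ we can write $V'=V''\oplus\bigoplus_\alpha T^\alpha$ with $\dim T^\alpha=r$ and $\dim V''\ge N/4+r$. Choose $\rho$ on the $T^\alpha$ as in Lemma \ref{lem:parts}(ii), and on $V''$ so that $V''\to\bigoplus_{i\in I^\alpha}U_i$ is surjective for each $\alpha$.

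Since $f_J=Qf_{J-1}$, we can write $F_J=\bigoplus_\alpha F^\alpha$ with $\dim F^\alpha=3hf_{J-1}\ge\dim(P_{i,J})_0$. For $i\in I^\alpha$, let $d_{i,J}$ map $F^\alpha$ onto $(P_{i,J})_0$ and vanish on the other summands. Then $M_J$ is a direct sum of glued modules, each with trivial branches outside a single $I^\alpha$. Lemma \ref{lem:parts} gives both assertions.
\end{proof}

Choose a point of $\cW$ at which the conclusions of Claims \ref{clm:onto} and \ref{clm:last} hold. For $j<J$ the module $M_j$ is generated in degree zero. By \eqref{eq:syz} and \eqref{eq:taut}, $\Omega M_j$ contains $M_{j+1}$ with trivial quotient. Trivial modules are linear because $R(\rho)$ is Koszul. Descending induction on $j$ now shows that $M=M_0$ is linear, with $\delta_i=d_{i,0}$.
\end{proof}

We return to large collections by letting many spaces approach each of the spaces indexed by $I_0$.

\begin{lem}\label{lem:double}
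Fix $r$ and $K$, and let $N$ be sufficiently large. Consider a type $(N;(r_i)_{i\in\tilde I})$ with all $r_i\le r$, where $\tilde I$ is the disjoint union of a set $I$ and $p$ copies of a subset $I_0\subseteq I$, and copies of an index have the same $r_i$. Suppose that \eqref{eq:sizes} holds for an integer $x$ and a real number $s$, and that
\[ \Phi_{I_0}(s)=x-N^{-4},\qquad s+\Phi_{\tilde I}(s)\le N-N^{-3}. \]
Then the type is Koszul.
\end{lem}

\begin{proof}
Since $p\,\Phi_{I_0}(s)\le N$, we have $p\le N$. Put $N'=N-px$. Then
\[ s+\Phi_I(s)=s+\Phi_{\tilde I}(s)-px+pN^{-4}\le N'. \]
In particular $N/K\le N'\le N$. So Proposition \ref{prop:key}, with $\max(K^2,5)$ in place of $K$, applies to the type $(N';(r_i)_{i\in I})$. Take $V$, $\rho$, $\delta$, and $M$ as given there. By Proposition \ref{prop:standard}(c), the algebra $R(\rho)\ltimes M^p(-1)$ is Koszul.

For $\tau\ne0$, define maps on the $N$-dimensional space $V\oplus(\C^x)^p$ by
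\[ \rho^\tau_i(v,w)=\rho_i(v),\qquad\rho^\tau_{(i,\alpha)}(v,w)=\rho_i(v)+\tau\delta_i(w_\alpha), \]
where $(i,\alpha)$ is the $\alpha$th copy of $i\in I_0$. Write the components of an element of positive degree of $R(\rho^\tau)$ at $i$ and at $(i,\alpha)$ as $g_i$ and $g_i+\tau g_{i,\alpha}$. In these coordinates the product is
\[ (gg')_i=g_ig'_i,\qquad(gg')_{i,\alpha}=g_ig'_{i,\alpha}+g_{i,\alpha}g'_i+\tau g_{i,\alpha}g'_{i,\alpha}. \]
These formulas define a family of algebras for all $\tau\in\C$, whose fibre at $\tau=0$ is $R(\rho)\ltimes M^p(-1)$. By Remark \ref{rmk:semicont}, $R(\rho^\tau)$ is Koszul for some $\tau\ne0$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Fix $k$. If $n$ is sufficiently large and \eqref{eq:main} holds, then $m$ generic spaces of dimension $k$ in $\PP^n$ have a Koszul coordinate ring.
\end{prop}

\begin{proof}
The case $k=0$ is Theorem \ref{thm:explicit}(a). Let $r=k+1\ge2$ and use the notation of Lemma \ref{lem:expansion}, so that $c'>0$. By Lemma \ref{lem:type}, it suffices to show that the type with $m=\lfloor(\nu^2+c)/h\rfloor$ is Koszul.

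Take $x=6h$ and $|I_0|=6\nu=3N+r+2$. Choose $p$ so that $|I|=m-6\nu p$ lies in the interval $[6hN,\,6hN+6\nu)$. Then $|I_0|\le|I|$. The function $\varphi_r$ decreases from $r$ to $0$, so we can define $s$ by $6\nu\varphi_r(s)=x-N^{-4}$. Then $\psi(s)=\nu+O(N^{-3})$, and Lemma \ref{lem:expansion} gives $u=s+b=\nu+O(N^{-1})$. Therefore
\[ (N-s)\psi(s)=(2\nu-u)\Bigl(u+\frac cu+\frac{c'}{u^2}+O(u^{-3})\Bigr)=\nu^2+c+\frac{c'}\nu+O(N^{-2}). \]
For large $N$ it follows that
\[ N-s-m\varphi_r(s)=\frac{(N-s)\psi(s)-mh}{\psi(s)}\ge\frac{c'}{2\nu^2}\ge N^{-3}. \]
Condition \eqref{eq:sizes} holds with $K$ depending only on $r$, so Lemma \ref{lem:double} applies.
\end{proof}

\begin{thm}\label{thm:mixed}
Fix $k\ge0$ and $\varepsilon>0$. For all sufficiently large $n$, a generic collection $\cM$ of spaces of dimension at most $k$ in $\PP^n$ has a Koszul coordinate ring whenever $\theta(\cM)\le n+1-\varepsilon/n$.
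\end{thm}

\begin{proof}
We may assume $\varepsilon\le1$. The constants implied by $O$ and $\asymp$ below depend only on $r=k+1$. For $1\le j\le r$ and $s\ge0$, the definition of $\varphi_j$ gives
\[ \varphi_j(s)\asymp(s+1)^{-1},\qquad-\varphi_j'(s)\asymp(s+1)^{-2},\qquad\varphi_j''(s)=O((s+1)^{-3}). \]
In particular $\theta\asymp\sqrt m$, where $m=|\cM|$. By Lemma \ref{lem:type}, we may add points to the type for as long as the hypothesis remains true. Each point raises $\theta$ by at most one, so we may assume $\theta=N+O(1)$. Then $m\asymp N^2$.

Let $m_j$ be the number of indices with $r_i=j$, put $\Phi=\sum_jm_j\varphi_j$, and let $s_0$ minimize $s+\Phi(s)$. Since $\Phi'(0)=-m<-1$, we have $s_0>0$ and $\Phi'(s_0)=-1$. Hence $s_0\asymp N$ and $\Phi(s_0)\asymp N$.

Let $x\ge3h$ be a large integer, and put $B=\Phi(s_0)/x$. Let $I_0$ have $\lfloor m_j/B\rfloor$ indices with $r_i=j$, for each $j$. Then $|I_0|\asymp xN$ and $\Phi_{I_0}(s_0)=x+O(N^{-1})$, while $-\Phi_{I_0}'\asymp x/N$ on $[s_0-1,s_0+1]$. So there is a number $s=s_0+O(1/x)$ with $\Phi_{I_0}(s)=x-N^{-4}$. Taylor's formula at $s_0$ gives
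\[ s+\Phi(s)\le\theta+O\bigl(1/(x^2N)\bigr). \]
Fix $x$, depending only on $r$ and $\varepsilon$, so large that the right side is at most $N-\varepsilon/(2n)$ and that $|I_0|\ge6hN$.

Remove $p=\lfloor B\rfloor-1$ copies of $I_0$ from the index set. The remaining set $I$ contains another copy of $I_0$, and $|I|\le2m/B+rB=O(xN)$. For large $N$, Lemma \ref{lem:double} applies with $K$ depending only on $r$ and $\varepsilon$.
\end{proof}

\begin{rmk}
If $\theta(\cM)\le n+1$, then the minimum is attained at some $s\le n+1$. Deleting a member then lowers $\theta$ by at least $\varphi_1(s)\ge1/(n+2)$. So, for fixed $k$ and large $n$, every nonempty proper subcollection of $\cM$ has a Koszul coordinate ring.
\end{rmk}

\section{The Hilbert Series Obstruction}\label{section:negative}

We follow the argument that Rice gave for lines \cite{R}. It rests on the Vivanti--Pringsheim theorem: a power series with nonnegative coefficients and finite positive radius of convergence $t_0$ is singular at $t_0$ \cite[Chapter 8]{Re}. We also need to know the quadrics through the collection. They were counted in general by Carlini, Catalisano, and Geramita \cite{CCG}; we include a short argument for the case at hand.

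\begin{thm}\label{thm:negative}
Let $\cM$ be a generic collection of spaces of dimension at most $k$ in $\PP^n$, where $n\ge(k+1)(k+2)$. If $\theta(\cM)>n+1$, then its coordinate ring is not Koszul.
\end{thm}

\begin{proof}
Put $r=k+1$, so that $N>r^2+r$. Let $V=S_1$, and let the $\rho_i$ be the restriction maps. Taking $s=0$ in the definition of $\theta$ gives $\sum_ir_i>N$. So $\cM$ spans $\PP^n$ and has at least two members. Suppose that its coordinate ring $R$ is Koszul. Then the ideal of $\cM$ is generated by quadrics.

Fix $i$, and let $E$ be the space of quadrics that vanish on all the other members. We show that $E\to\Sym^2U_i$ is surjective. The space $E$ contains all quadrics through $\cM$, so its zero locus in $V^*$ has dimension at most $r$. For $e\ge1$, consider the cone
\[ T_e=\Bigl\{(v_1,\ldots,v_e)\in(V^*)^e:\ \sum_lg(v_l)=0\text{ for all }g\in E\Bigr\}. \]
Intersecting with the subspace $v_2=\cdots=v_e=0$ shows that $\dim T_e\le(e-1)N+r$.

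Let $L\subseteq V^*$ have dimension $r_i$. If $E\to\Sym^2L^*$ is not surjective, then $E$ annihilates a tensor $v_1^2+\cdots+v_e^2$, where the $v_l\in L$ are independent and $1\le e\le r_i$. Such subspaces $L$ form a family of dimension at most
\[ \max_e\bigl((e-1)N+r+(r_i-e)(N-r_i)\bigr)\le r_i(N-r_i)+r^2+r-N. \]
They therefore form a proper closed subset of the Grassmannian. This subset is defined over the field generated by the entries of the other matrices, so the $i$th member avoids it.

It follows that $R_2=\bigoplus_i\Sym^2U_i$, and hence that $R=R(\rho)$. By \eqref{eq:poincare}, the rational function $1/H_R(-t)$ has nonnegative Taylor coefficients. It is not a polynomial, because $R$ is not a domain and so is not regular. By the Vivanti--Pringsheim theorem, $H_R(-t_0)=0$ for some $t_0>0$. Equation \eqref{eq:hilbert} with $s=1/t_0$ now gives $\theta(\cM)\le N$, a contradiction.
\end{proof}

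\begin{thm}\label{thm:main}
For every $k\ge0$ there is an integer $n_0(k)$ with the following property. If $n\ge n_0(k)$, then the coordinate ring of a generic collection of $m$ linear spaces of dimension $k$ in $\PP^n$ is Koszul if and only if
\[ m\le \frac{(3n+k+6)^2+k(k+3)}{18(k+1)(k+2)}. \]
\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:sufficient}. Conversely, suppose that the ring is Koszul, and use the notation of Lemma \ref{lem:expansion} with $r=k+1$. By Theorem \ref{thm:negative}, there is an $s\in[0,N]$ with
\[ mh\le(N-s)\psi(s)=\nu^2-(u-\nu)^2+(2\nu-u)(\psi(s)-u). \]
There is nothing to prove if $mh\le\nu^2$, so assume $mh>\nu^2$. The function $\psi(s)-u$ is bounded for $s\ge0$, so the last term is $O(N)$. Hence $u=\nu+O(N^{1/2})$. Lemma \ref{lem:expansion} now shows that the last term is $c+O(N^{-1/2})$, and so
\[ mh\le\nu^2+c+O(N^{-1/2}). \]
Both $36mh$ and $36(\nu^2+c)=(3n+k+6)^2+k(k+3)$ are integers. For large $N$ we conclude that $mh\le\nu^2+c$.
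\end{proof}

\section{Examples}\label{section:examples}

\begin{eg}
Let $k=1$ and $\ell=\lfloor(n+1)/2\rfloor$. The sufficient conditions in Theorem \ref{thm:rice} imply $m\le2(\ell-1)$, and $2(\ell-1)\le(\ell+1)^2/4$. So Theorem \ref{thm:explicit}(a) gives the Koszul property throughout that range, although it does not give the Koszul filtration by ideals constructed in \cite{R}. It also covers $9$ lines in $\PP^9$ and $12$ lines in $\PP^{11}$, which are listed there as unknown.

The upper bound in Theorem \ref{thm:rice} equals $\bigl((3n+7)^2+4\bigr)/108+O(1/n)$. Theorem \ref{thm:main} therefore shows that it is sharp for all large $n$.
\end{eg}

\begin{eg}
Let $k=2$ and $n=36j+12$, with $j$ large. The largest Koszul collection has $m=54j^2+44j+9$ planes, and $mh=\nu^2+\frac29$. For an integer $s$ we have $|u-\nu|\ge\frac13$, and the estimate in the last proof gives $(N-s)\psi(s)\le\nu^2+\frac16+o(1)$. Thus $s+m\varphi_3(s)\le n+1$ has real solutions but no integer solution. This does not happen for points, and it is why $s$ is allowed to be real in Proposition \ref{prop:key}.
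\end{eg}

\begin{eg}
Let $k\ge1$, and take three generic spaces of dimension $k$ in $\PP^{3k+1}$. They satisfy \eqref{eq:main}, and taking $s=2$ shows that $\theta<n+1$. They are pairwise disjoint, and since $3(k+1)>n+1$, there is a relation $v_1+v_2+v_3=0$ among nonzero vectors, one from each space. The line through these three points lies on every quadric containing the collection, but it does not lie in the collection. So the coordinate ring is not Koszul, and $n_0(k)>3k+1$. The case $k=1$ is the exceptional example in \cite{R}.
\end{eg}

Two questions remain open. The first is to find all exceptions to the criterion $\theta(\cM)\le n+1$ when $n$ is small relative to $k$. The second is to decide the Koszul property for mixed dimensions in the window $n+1-\varepsilon/n<\theta(\cM)\le n+1$. The table lists the first cases of Theorem \ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{cl}
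\toprule
$k$ & Koszul if and only if\\
\midrule
$0$ & $4m\le(n+2)^2$\\
$1$ & $108m\le(3n+7)^2+4$\\
$2$ & $216m\le(3n+8)^2+10$\\
$3$ & $40m\le(n+3)^2+2$\\
$4$ & $540m\le(3n+10)^2+28$\\
\bottomrule
\end{tabular}
\medskip
\caption{Thresholds for $m$ generic spaces of dimension $k$ in $\PP^n$, $n\ge n_0(k)$.}
\end{table}

\end{document}
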